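\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oM}{\overline M}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[Compactifications via covariant divisors]{Stable pair compactifications of moduli spaces via covariant divisors}
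\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A stable pair is a projective semi-log canonical pair $(X,D)$ with $K_X+D$ ample. When every member of a moduli space $M$ carries a divisor that makes it stable, the theory of Koll\'ar, Shepherd-Barron and Alexeev (KSBA) compactifies $M$. This paper asks which compactifications of $M$ can be reached in this way.

The question comes from Ascher and Bejleri \cite{AB}. They marked a degree one del Pezzo surface with its twelve singular anticanonical curves. For suitable weights, the resulting KSBA spaces map to Miranda's GIT quotient $W$ \cite{Mir} and to the Baily--Borel compactification $\mathscr M^*$ of Heckman and Looijenga \cite{HL}. From this example they proposed that KSBA spaces with varying coefficients should always interpolate between GIT and Baily--Borel compactifications, and should map to the intermediate models of the Hassett--Keel--Looijenga program \cite{LO}. They also raised the problem of relating KSBA spaces to the Kirwan desingularization of $W$ and to the compactification of Odaka, Spotti and Sun \cite{OSS}.

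We prove that the predicted maps exist in every dimension and for every Kodaira dimension, once one is free to choose the divisor. The divisors we allow are \emph{covariant}: they lie on the universal family over the moduli stack and are flat over it, like the Hessian of a hypersurface. We write $\oM_\cD$ for the normalized KSBA compactification defined by such a divisor $\cD$.

\begin{theorem}[see Theorem \ref{thm:cofinal}]\label{i:cofinal}
Let $M$ be the coarse space of a moduli stack of polarized klt pairs, and let $\oM_1,\dots,\oM_r$ be arbitrary projective compactifications of $M$. There is a covariant divisor $\cD$ such that the identity of $M$ extends to morphisms $\oM_\cD\to\oM_i$ for all $i$.
\end{theorem}

In many cases one can prescribe $\oM_\cD$ exactly.

\begin{theorem}[see Theorem \ref{thm:exact}, Corollary \ref{cor:blowup} and Proposition \ref{prop:keel}]\label{i:exact}
Let $B$ be a normal projective compactification of $M$. Suppose that $B$ is the coarse space of a Deligne--Mumford stack over which the universal polarized family extends to a locally stable family, and that no fiber has a zero-dimensional log canonical center. Then $B$ is a KSBA compactification, and so is every normal projective compactification that dominates $B$. The hypothesis on log canonical centers cannot be dropped.
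\end{theorem}

In particular, the Kirwan desingularization of any K-moduli component containing a K-stable point is a KSBA compactification (Corollary \ref{cor:kirwan}). The same holds for the Kirwan desingularization of $W$ (Corollary \ref{cor:dp}).

\subsection{Connection to K-moduli spaces and Baily--Borel compactifications}
When the weights decrease until $K_X+D\sim_\Q0$, we reach the \emph{Calabi--Yau wall}. There the KSBA space contracts to the ample model of the Hodge line bundle, which we call the \emph{Baily--Borel model} of the boundary. K-moduli spaces themselves arise in this way.

\begin{theorem}[see Theorem \ref{thm:complement}]\label{i:K}
Let $\cM^K$ be the normalization of a component of a K-moduli stack of log Fano pairs that contains a K-stable point. The following are equivalent.
\begin{enumerate}
\item For every K-polystable pair in $\cM^K$, the identity component of the automorphism group is a torus.
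\item There is an effective relative $\Q$-divisor on the universal family over $\cM^K$ that completes every fiber to a log canonical Calabi--Yau pair.
\end{enumerate}
In this case the divisor can be chosen so that its Hodge line bundle is a positive multiple of the CM line bundle. The K-moduli space is then its Baily--Borel model.
\end{theorem}

\begin{theorem}[see Theorem \ref{thm:path}]\label{i:path}
Suppose that condition (1) holds throughout a K-moduli wall crossing for pairs $(X,cC)$, where $(X,C)$ is a klt Calabi--Yau pair and $0<c<1$. Then there is a piecewise linear path on the Calabi--Yau wall of a single KSBA problem whose Baily--Borel models are exactly these K-moduli spaces, in order, followed by the Baily--Borel model of $C$. The KSBA spaces just above the path map onto these models.
\end{theorem}

Condition (1) always holds for del Pezzo surfaces of degree at most seven. For example, the Odaka--Spotti--Sun compactification in degree one is a Baily--Borel model.

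\subsection{Further results and discussion}
For a degree one del Pezzo surface, two classical divisors already give an interpolation. Let $F$ be the sum of the twelve singular anticanonical curves, and let $R$ be the curve fixed by the Bertini involution. The Calabi--Yau wall consists of the boundaries
\[
\Theta_t=\tfrac t3R+\tfrac{1-t}{12}F,\qquad 0\le t\le1.
\]
The spaces of \cite{AB} lie on the ray above $\Theta_0$.

\begin{theorem}[see Theorem \ref{thm:dp}]\label{i:dp}
For $0<t<1$, the Baily--Borel model of $\Theta_t$ is an explicit GIT quotient of the graph of the discriminant map. It maps to $W$ when $t<1/3$. The Baily--Borel model of $\Theta_1$ is $\mathscr M^*$. Each of these models is the image of the KSBA compactification for $(1+\epsilon)\Theta_t$.
\end{theorem}

Our results have two limitations. First, outside Theorem \ref{i:dp} the divisors are general covariants of high degree, and we do not describe the new boundary pairs that may appear in Theorem \ref{i:cofinal}. Second, condition (1) fails for quartic K3 surfaces, because of the double quadric. For them we obtain KSBA spaces that map to all the models of \cite{LO,ADL2}, but we do not realize those models on a Calabi--Yau wall.

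\subsection{Related work}
Weights just above the Calabi--Yau wall were introduced by Hacking \cite{Hac} and treated in general by Koll\'ar and Xu \cite{KX}. Wall crossing was established for KSBA spaces in \cite{ABIP} and for K-moduli spaces in \cite{ADL1,Zho}, and \cite{ABB,BL} compare the two sides of a Calabi--Yau wall. Particular KSBA spaces have been related to GIT or arithmetic compactifications in \cite{Laz,GKS,AE}. These papers fix a divisor and determine the compactification, whereas we fix the compactification.

Hattori and Maeda \cite{HM} constructed an interpolation between $W$ and $\mathscr M^*$ using quasimaps from $\bP^1$, and noted that the spaces of \cite{AB} do not supply intermediate models. The quotients in Theorem \ref{i:dp} are their models. What is new here is their realization by pairs on the del Pezzo surface.

Torus invariant complements on a single Fano variety are known, see for instance \cite{LW}. Theorem \ref{i:K} requires one complement over the whole stack. Its proof adapts the barycenter argument for Okounkov bodies used by Blum and Jonsson \cite{BlJ}. The counterexample in Theorem \ref{i:exact} rests on an example of Keel \cite{Kee}.

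\section{Preliminaries on stable pairs and covariant divisors}

We work over $\C$. Stacks are of finite type with affine diagonal, points are $\C$-points, and coefficients are rational. Pairs are marked: the boundary is given as a weighted sum of labeled divisors. For locally stable and stable families over reduced bases we follow \cite[Chapter 4]{Kol}. We use two general facts.

\begin{itemize}
\item Marked stable pairs with fixed dimension, volume and coefficients form a proper Deligne--Mumford stack $\mathcal{SP}$ with projective coarse space \cite[Theorem 8.2]{Kol}, \cite{KP}.
\item In a proper family of pairs with $\Q$-Cartier log canonical divisor, the locus of slc fibers is open \cite[Corollary 4.45]{Kol}.
\end{itemize}

A \textbf{stratum} of an slc pair $(X,\Delta)$ is an irreducible component of $X$ or the image of a log canonical center of the normalization. If $s$ is a section of a line bundle, then $(X,\Delta+\epsilon\dv s)$ is slc for some $\epsilon>0$ if and only if $s$ vanishes identically on no stratum.

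\begin{definition}
A \textbf{moduli stack of polarized klt pairs} is a normal irreducible separated Deligne--Mumford stack $\cM$ with quasi-projective coarse space $M$, together with a projective locally stable family $\pi:(\cX,\Delta)\to\cM$ and a relatively ample $\Q$-line bundle $L$, such that:
\begin{enumerate}
\item the fibers are connected klt pairs of dimension $n\ge1$;
\item stabilizers act faithfully on fibers;
\item distinct points of $M$ have non-isomorphic polarized fibers.
\end{enumerate}
A \textbf{model} of $\cM$ is a normal irreducible separated Deligne--Mumford stack $\cB$ with quasi-projective coarse space $B$, containing $\cM$ as an open substack, together with an extension of $(\cX,\Delta,L)$ to a polarized locally stable family over $\cB$. We write $B^\circ\subset B$ for the set of points whose fiber has no zero-dimensional stratum.
\end{definition}

Note that $M\subset B^\circ$, since the only stratum of a klt pair is the variety itself.

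\begin{definition}
A \textbf{covariant divisor} is a sum $\cD=\sum a_i\cD_i$, where $a_i>0$ and the $\cD_i$ are relative effective Cartier divisors on $\cX\to\cM$. It is \textbf{stable} if all fibers $(X,\Delta+D)$ are stable pairs and the induced map from $M$ to the coarse space of $\mathcal{SP}$ is injective. The \textbf{KSBA compactification} $\oM_\cD$ is the normalization of the closure of the image.
\end{definition}

Injectivity is automatic when $D$ is fiberwise a fixed positive multiple of $L$. By Zariski's main theorem, $M$ is an open subset of $\oM_\cD$.

An \textbf{arc} is a pointed smooth curve $(C,0)$ with local parameter $z$ and a morphism $C\setminus0\to\cM$. We freely shrink $C$ and pass to ramified covers. After doing so, every arc extends to any stack that contains $\cM$ and has a proper good moduli space.

\section{Stable pair compactifications for general covariant divisors}

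\subsection{Choosing the divisor}
Let $\cB$ be a model, and let $Y$ be the coarse space of the total space over $\cB$. A multiple of $L$ descends to $Y$ and is ample over $B$. So there is a locally closed embedding $Y\subset\bP^N$ such that $\cO(1)$ restricts to $\mu L_b$ on each fiber $X_b$, for a fixed $\mu>0$. Put $V=H^0(\bP^N,\cO(1))$. After a Veronese embedding of degree $\dim B+1$, we may assume the following.
\begin{equation}\label{eq:codim}
\parbox{0.8\textwidth}{The forms that vanish on an irreducible subvariety of $Y$ of positive dimension have codimension at least $\dim B+2$ in $V$.}
\end{equation}

\begin{definition}
A \textbf{frame} is a collection of $2N+1$ forms
\[
s_0,\dots,s_N,\ s_0+s_1,\dots,s_0+s_N,
\]
where $s_0,\dots,s_N$ is a basis of $V$ and no nonzero member of a pencil $\langle s_0,s_j\rangle$ vanishes on an irreducible component of a fiber.
\end{definition}

\begin{lemma}\label{lem:general}
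The set $B^\circ$ is open. For every $\eta>0$ there is a divisor $\cD=c\sum_{i=1}^\ell\cD_i$ over $\cB$, with $D_b\sim_\Q L_b$ for all $b$, that has the following properties. Here $I_b$ is the set of indices $i$ for which $\cD_i$ contains no stratum of $(X_b,\Delta_b)$.
\begin{enumerate}
\item The $\cD_i$ are cut out by forms in $V$, and these forms include a frame.
\item We have $|I_b|\ge(1-\eta)\ell$ for all $b$, and $|I_b|=\ell$ for $b\in B^\circ$.
\item The pair $(X_b,\Delta_b+2c\sum_{i\in I_b}D_{i,b})$ is slc for all $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $(b,s)\in\cB\times V$ for which $(X_b,\Delta_b+\epsilon\dv s)$ is an slc pair is open, and it grows as $\epsilon$ decreases. By noetherianity it is constant for $\epsilon\le\epsilon_0$, for some $\epsilon_0>0$. Let $\Sigma$ be its closed complement.

The fiber $\Sigma_b$ is the union, over all strata, of the subspace of forms vanishing on that stratum. The number of its irreducible components is at most some $\nu$ independent of $b$. By \eqref{eq:codim}, $\Sigma_b$ contains a hyperplane exactly when $b\notin B^\circ$. So $B^\circ$ is open by semicontinuity.

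Again by \eqref{eq:codim}, a general form lies outside $\bigcup_{b\in B^\circ}\Sigma_b$. For the same reason, the forms that vanish on a component of some fiber lie in a cone of codimension at least two. A general pencil meets this cone only at zero, so a general basis gives a frame.

Take $k$ general frames, and let $\cD_1,\dots,\cD_\ell$ be the divisors of their $\ell=k(2N+1)$ forms. Put $c=1/(\ell\mu)$. The $k$ forms that occupy a given position in their frames are in general linear position. Hence a proper subspace of $V$ contains at most $e=N(2N+1)$ of the $\ell$ forms, and $e$ does not depend on $k$.

It follows that $|I_b|\ge\ell-e\nu$, which gives (2) for large $k$. It also follows that at most $e$ of the $\cD_i$ pass through any point. For $i\in I_b$ the pair $(X_b,\Delta_b+\epsilon_0D_{i,b})$ is slc. Since being slc is a local and convex condition, (3) holds as soon as $2ce\le\epsilon_0$. This is true for large $k$.
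\end{proof}

\subsection{Recovering a boundary point from a stable limit}

\begin{lemma}\label{lem:recover}
Let $\cB$ be a proper model. Let $\cD$ be a stable covariant divisor whose terms extend to Cartier divisors over $\cB$ and include the divisors of a frame. Suppose that for each $b\in B$ there is a partial sum $\cD^b$ of $\cD$ such that $(X_b,\Delta_b+D^b_b)$ is a stable pair. Then the identity of $M$ extends to a morphism $\oM_\cD\to B$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\oM_\cD\times B$ be the closure of $M$. We show that the fibers of $\Gamma\to\oM_\cD$ are countable. This map is then finite and birational, so it is an isomorphism because $\oM_\cD$ is normal.

Let $(y,b)\in\Gamma$, and choose an arc with this limit. Over the local ring of the arc there are two families with the same generic fiber. The first is $\cY$, pulled back from $\cB$, with special fiber $X_b$. The second is the stable family $(\cY',\Delta'+\cD')$, whose special fiber $(X',\Delta'_0+D'_0)$ depends only on $y$. Both total spaces are normal. Fix a component $E$ of $X_b$.

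\emph{Step 1: $E$ is a divisor on $\cY'$.} For sufficiently divisible $r$, consider the spaces of rational $r$-canonical forms
\[
A_r=H^0\big(\cY,r(K_\cY+\Delta+\cD^b+X_b)\big),\qquad
A'_r=H^0\big(\cY',r(K_{\cY'}+\Delta'+\cD'+X')\big).
\]
Both pairs are log canonical, and we have $\cY=\Proj A$ and $\cY'=\Proj A'$. By log canonicity, a form in $A_r$ or $A'_r$ has a pole of order at most $r$ along every divisor lying over the closed point of the base. Since $\cD^b\le\cD$ on the generic fiber, we get $A\subset A'$.

Choose $\sigma\in A_r$ with a pole of order exactly $r$ along $E$. Then $\ord_E$ is nonnegative on the affine chart $A'_{(\sigma)}$. The image of this ring in the residue field $\C(E)$ contains the image of $A_{(\sigma)}$, whose fraction field is $\C(E)$. So the center of $\ord_E$ on $\cY'$ has dimension $n$. It is therefore a component $E'$ of $X'$.

\emph{Step 2: the frame determines $b$ up to a countable choice.} Let $U\subset E'$ be the complement of the other components of $X'$ and of the support of $D'_0$. For given $y$ there are finitely many possibilities for $U$.

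Put $f_j=s_j/s_0$. No form of the frame vanishes on $E$, so $f_j$ and $1+f_j$ have order zero along $E'$. Their horizontal zeros and poles lie in $\cD'$. As $\cY'$ is normal, both functions restrict to units on $U$. By the definition of a frame, these units are not constant.

The group $\cO(U)^*/\C^*$ is finitely generated. A nonconstant unit $f$ for which $1+f$ is a unit is determined by the classes of $f$ and $1+f$ in this group, because $1+\alpha f=\beta(1+f)$ forces $\alpha=\beta=1$. So for given $y$ there are only countably many possibilities for the map
\[
(1:f_1:\dots:f_N):U\longrightarrow Y\subset\bP^N.
\]
Its image lies in the fiber of $Y\to B$ over $b$, so this map determines $b$.
\end{proof}

\subsection{The compactifications}

\begin{theorem}\label{thm:exact}
Let $\cB$ be a proper model, with $L$ scaled so that $K_{\cX/\cB}+\Delta+L$ is relatively ample. There is a stable covariant divisor $\cD$, fiberwise $\Q$-linearly equivalent to $L$, and a morphism $\oM_\cD\to B$ that extends the identity of $M$ and is an isomorphism over $B^\circ$. The stable pair at $b\in B^\circ$ is $(X_b,\Delta_b+D_b)$.
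\end{theorem}

\begin{proof}
Choose $\eta>0$ such that $K_{\cX/\cB}+\Delta+(1-\eta)L$ is relatively ample, and take $\cD$ from Lemma \ref{lem:general}. The partial sums $\cD^b=c\sum_{i\in I_b}\cD_i$ satisfy the hypothesis of Lemma \ref{lem:recover}, which gives the morphism.

For $b\in B^\circ$ we have $\cD^b=\cD$. So $(\cX,\Delta+\cD)$ is a stable family over $B^\circ$. Since $B^\circ$ is normal, this family induces a morphism $B^\circ\to\oM_\cD$. The two morphisms are the identity on $M$, so they are mutually inverse over $B^\circ$.
\end{proof}

\begin{theorem}\label{thm:cofinal}
Let $\oM_1,\dots,\oM_r$ be projective compactifications of $M$. There is a stable covariant divisor whose KSBA compactification maps to every $\oM_i$.
\end{theorem}

\begin{proof}
Scale $L$ so that $K_{\cX/\cM}+\Delta+L$ is relatively ample. Lemma \ref{lem:general}, applied to the model $\cM$ itself, gives a stable covariant divisor $\cD_0$. The pairs $(X,\Delta+D_0)$ are klt because of the factor $2$ in part (3).

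The morphism $\cM\to\mathcal{SP}\times\prod\oM_i$ is separated and quasi-finite. It is representable because stabilizers act faithfully. By Zariski's main theorem \cite[Th\'eor\`eme 16.5]{LMB}, $\cM$ is open in a normal irreducible stack $\cB$ that is finite over the target.

Now regard $\cM$ as a moduli stack of the pairs $(X,\Delta+D_0)$, polarized by their log canonical divisors. Then $\cB$ is a proper model, and $B$ maps to every $\oM_i$. Theorem \ref{thm:exact} gives a divisor $\cD$ with a morphism $\oM_{\cD_0+\cD}\to B$.
\end{proof}

The next corollary realizes an arbitrary modification of the boundary by varying one weight.

\begin{cor}\label{cor:blowup}
Let $\cB$ be a proper model with $B^\circ=B$, and let $B'\to B$ be a morphism of normal projective compactifications of $M$. There are covariant divisors $\cD$ and $\cD'$ such that $\oM_{(1-t)\cD+t\cD'}$ equals $B$ for $t=0$ and equals $B'$ for $0<t\le1$.
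\end{cor}

\begin{proof}
The normalization $\cB'$ of the closure of $\cM$ in $\cB\times_BB'$ is a proper model with coarse space $B'$. Its fibers have no zero-dimensional strata. Apply Theorem \ref{thm:exact} to $\cB$ and $\cB'$ to get $\cD$ and $\cD'$. By convexity, $(1-t)\cD+t\cD'$ makes every fiber over $\cB'$ stable. So $B'$ maps to its KSBA compactification. For $t>0$, Lemma \ref{lem:recover} gives the inverse.
\end{proof}

Let $\cQ$ be a normal irreducible stack with a projective good moduli space $Q$, and suppose that $\cM$ is the preimage of an open subset of $Q$. Kirwan's procedure \cite{Kir}, as extended by Edidin and Rydh \cite{ER}, gives a proper Deligne--Mumford stack with projective coarse space and a morphism to $\cQ$ that is an isomorphism over $\cM$. We call the normalization of its coarse space the \textbf{Kirwan desingularization} of $Q$.

\begin{cor}\label{cor:kirwan}
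Suppose that the polarized family extends over $\cQ$ to a locally stable family without zero-dimensional strata. Then the Kirwan desingularization of $Q$ is a KSBA compactification of $M$. This applies to the normalization of every K-moduli component that contains a K-stable point.
\end{cor}

\begin{proof}
Pull back the family and apply Theorem \ref{thm:exact}. For the last statement, K-semistable pairs are klt, and the K-stable locus is the preimage of an open subset of the K-moduli space \cite{Xu}.
\end{proof}

In the log Fano case one may take $L=-(1+\epsilon)(K_X+\Delta)$ for any $\epsilon>0$. So these compactifications occur arbitrarily close to the Calabi--Yau wall.

\subsection{An example}
A universal family alone does not make a compactification a KSBA space.

\begin{prop}\label{prop:keel}
Let $g\ge5$, and let $B$ be the blowup of $\oM_g$ at a general point of the divisor of irreducible nodal curves. Then $B$ is the coarse space of a proper model of $\cM_g$, but it is not a KSBA compactification of $M_g$.
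\end{prop}

\begin{proof}
The model is obtained by pulling back the universal stable curve. Suppose that $B=\oM_\cD$. Then $\cD\ne0$, since $B\neq\oM_g$. Let $\mathcal U\subset\overline{\cM}_g$ parametrize smooth curves and unions of two smooth curves of genera $2$ and $g-2$. Over $\mathcal U$, the map to $\oM_\cD$ is a morphism. In the universal curve over $\mathcal U$, let $Z$ be the locus of nodes and let $D$ be the closure of $\sum\cD_i$. We first show that $D\cap Z=\emptyset$.

Near a node the family is $xy=q$, and a local equation of $D$ can be written as $h=\sum_{j\in\mathbb Z}c_jx^j$, with $c_j$ functions on the base. Call $j$ a \emph{vertex} for an arc if it is the unique minimizer of $\ord c_j+j\xi$ for some $0<\xi<\ord q$. By the theory of Newton polygons, the vertices correspond to those nodes of the stable marked limit that separate the two components of positive genus. Up to a locally constant shift, $j$ counts the points of $D$ on one side of the node.

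Let $j$ be a vertex for a general arc transverse to $q=0$. Write $c_jx^j=c\,x^ay^b$, with $c$ a function on the base not divisible by $q$. A separating node of a given type persists under specialization in $\oM_\cD$, so $j$ is a vertex for every arc centered on $q=0$. It is not a vertex for an arc inside $c=0$. Hence $c$ is a unit, and it trivializes $\cO(D)|_Z\otimes\psi_1^a\otimes\psi_2^b$, where $\psi_1$ and $\psi_2$ are the cotangent lines of the branches.

Moving the node along either one of two fixed components gives two complete curves in $Z$. The degrees of $(\psi_1,\psi_2)$ on them have signs $(+,0)$ and $(0,+)$. So $\cO(D)|_Z$ determines $(a,b)$, and there is only one vertex. Thus $h$ is $x^ay^b$ times a unit. Since $D$ is horizontal, $h$ is a unit, as claimed.

By \cite{AC}, $D$ is $\Q$-linearly equivalent to a combination of the relative dualizing sheaf $\omega$, the Hodge class, and the two vertical boundary divisors. Restricting to the two curves in $Z$ shows that the vertical divisors have coefficient zero. The coefficient of $\omega$ is positive.

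Now move the node along a fixed genus two curve $C$. The Hodge class is trivial on this family, and the total space has a component $C\times C$. We conclude that a positive multiple of $\omega|_{C\times C}=\omega_{C\times C/C}(\text{diagonal})$ is trivial near the diagonal. Keel \cite[Section 3]{Kee} proved that in characteristic zero this line bundle is not torsion on the first infinitesimal neighborhood of the diagonal. This is a contradiction.
\end{proof}

\section{Background on Hodge line bundles}

Let $\cD$ be a covariant divisor. We call $\Theta=\Delta+\cD$ a \textbf{Calabi--Yau boundary} if its fibers over $\cM$ are klt and $K_{\cX/\cM}+\Theta\sim_\Q\pi^*\lambda_\Theta$ for a $\Q$-line bundle $\lambda_\Theta$, the \textbf{Hodge line bundle}. An element of a fiber of $r\lambda_\Theta$ is an $r$-canonical form $\omega$ with poles along $\Theta$. Its norm is $\|\omega\|=(\int_X|\omega|^{2/r})^{r/2}$.

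\begin{definition}
A section of $r\lambda_\Theta$ over $\cM$ is \textbf{moderate} if its norm along every arc is $O(|z|^{-\epsilon})$ for all $\epsilon>0$. The \textbf{Baily--Borel model} $\BB(\Theta)$ is $\Proj$ of the ring of moderate sections, taken in sufficiently divisible degrees.
\end{definition}

This is the ample model of the moduli part of the canonical bundle formula. Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} proved that the ring is always finitely generated. In our cases this will be seen directly.

Let $\cQ$ be a normal irreducible stack with a proper good moduli space, containing $\cM$ as an open substack. Call an extension $\Lambda$ of $\lambda_\Theta$ to $\cQ$ \textbf{tame} if a local generator of $r\Lambda$ satisfies $\log\|\cdot\|=o(\log|z|)$ along every arc that extends to $\cQ$.

\begin{lemma}\label{lem:tame}
If $\Lambda$ is tame, then $\BB(\Theta)=\Proj\bigoplus_rH^0(\cQ,r\Lambda)$. If $(\cX,\Theta)$ extends to a locally stable family over $\cQ$ with $K_{\cX/\cQ}+\Theta\sim_\Q\pi^*\Lambda$, then $\Lambda$ is tame.
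\end{lemma}

\begin{proof}
Every arc extends to $\cQ$, so regular sections of $r\Lambda$ are moderate. A section with a pole along a divisor of $\cQ$ is not moderate, as one sees on a transverse arc in a smooth chart. Since $\cQ$ is normal, this proves the first statement.

For the second, take a locally stable Calabi--Yau family over a disc with klt general fiber. If $\omega_z$ is a generator, then $\int|\omega_z|^{2/r}$ is comparable to a power of $|\log|z||$ \cite[Theorem A and Section 8]{BoJ}.
\end{proof}

\begin{lemma}\label{lem:wall}
Suppose that $L=-(K_{\cX/\cM}+\Delta)$, and that $\lambda_\Theta$ has a semiample tame extension $\Lambda$ to some $\cQ$. Then for $0<\epsilon\ll1$ the moderate sections define a morphism $\oM_{(1+\epsilon)\cD}\to\BB(\Theta)$.
\end{lemma}

\begin{proof}
By \cite{KX}, the irreducible components of the moduli space of slc Calabi--Yau pairs, polarized by an ample divisor that contains no stratum, are projective. Hence for small $\epsilon$ the space $\oM_{(1+\epsilon)\cD}$ is the coarse space of a stack $\cB$ over which $(\cX,\Theta)$ extends to a locally stable Calabi--Yau family. By Lemma \ref{lem:tame}, moderate sections are regular on $\cB$.

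Given a point $b$ of $\cB$, choose an arc through $b$ and extend it to $\cQ$. A section of $r\Lambda$ that does not vanish at the limit in $\cQ$ has $\log\|\cdot\|=o(\log|z|)$. So it does not vanish at $b$.
\end{proof}

\section{K-moduli spaces on the Calabi--Yau wall}

Let $\cM$ be a normal irreducible locally closed substack of the K-stable locus in a K-moduli stack of log Fano pairs, and put $L=-(K_X+\Delta)$. Let $\cM^K$ be the normalization of its closure. We recall the following from \cite{Xu}.

The stack $\cM^K$ has a good moduli space $\phi:\cM^K\to M^K$, and the CM line bundle $\lambda$ descends to an ample $\Q$-line bundle on the projective variety $M^K$. Closed points correspond to K-polystable pairs and have reductive stabilizers. For a divisorial valuation $v$, let $A(v)$ be the log discrepancy and $S(v)$ the expected order of vanishing of $L$. A K-semistable pair satisfies $S(v)\le A(v)$, and the inequality is strict for a K-stable pair.

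If a torus acts on a K-semistable pair, the Futaki invariant vanishes. Equivalently, the Duistermaat--Heckman measure of the canonical linearization of $L$ has barycenter zero.

\subsection{Invariant anticanonical sections}

\begin{lemma}\label{lem:convex}
Let $(X,\Delta)$ be K-semistable of dimension $n$. Let $G$ be an algebraic group of automorphisms whose identity component is a torus $T$. Put $R=\bigoplus_mH^0(X,mL)$, in sufficiently divisible degrees and with the canonical action.
\begin{enumerate}
\item The Krull dimension of $R^G$ is at least one. If it equals one, then $T$ has a dense orbit in $X$.
\item Let $v$ be a $T$-invariant divisorial valuation, and put $\gamma=\inf\{v(s)/m: 0\ne s\in R_m^G,\ m>0\}$. Then every nonzero $s\in R_m^G$ with $m>0$ satisfies
\[
n\gamma+v(s)/m\le(n+1)S(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=\ord_E$, with $E$ a smooth divisor on a $T$-equivariant resolution. For part (1), any invariant $v$ will do. Choose a fixed point on $E$ and local coordinates $z_1,\dots,z_n$ there that are eigenfunctions, with $E=\{z_1=0\}$. Expand sections in a local generator that is also an eigenvector, and let $\nu(s)\in\mathbb Z^n$ be the lexicographically smallest exponent that occurs. The Okounkov body $\Omega\subset\mathbb R^n$ is the closed convex hull of the points $\nu(s)/m$. Let $\beta$ be its barycenter. Then $\beta_1=S(v)$ \cite{BlJ}.

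Each value of $\nu$ is attained by an eigensection, and the weight of an eigensection can be read off from any of its monomials. So there is a rational affine map $\wt$ on $\mathbb R^n$ such that an eigensection $s\in R_m$ has weight $m\wt(\nu(s)/m)$. This map is surjective because $T$ acts faithfully. It carries Lebesgue measure on $\Omega$ to the Duistermaat--Heckman measure, so $\wt(\beta)=0$.

A rational interior point of $\Omega$ is a rational convex combination of points $\nu(s)/m$. Taking products of sections, it has the form $\nu(s)/m$ itself.

(1) Rational points of weight zero near $\beta$ show that $R^T\neq\C$. Since $0$ is interior to $\wt(\Omega)$, every character has a positive multiple that is the weight of a section. A $T$-invariant rational function is a ratio $s/s'$ of eigensections of the same degree and the same weight $\chi$. Multiplying both by $(s')^{e-1}s''$, with $s''$ of weight $-e\chi$, makes them invariant. Hence $\C(X)^T$ has transcendence degree $\dim R^T-1$. As $R^T$ is finite over $R^G$, this proves (1).

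(2) The point $p=\nu(s)/m$ lies in $\Omega$ and has weight zero. By the Minkowski--Radon inequality for the barycenter of a convex body, the point
\[
q=\beta+\tfrac1n(\beta-p)
\]
also lies in $\Omega$. It has weight zero, and $nq_1+v(s)/m=(n+1)S(v)$. It remains to prove that $\gamma\le q_1$.

The segment from $\beta$ to $q$ lies in the interior of $\Omega$, except possibly for $q$. So $q$ is a limit of rational interior points of weight zero. These are points $\nu(s')/m'$ with $s'\in R^T_{m'}$. Such a section satisfies an integral equation $(s')^e+a_1(s')^{e-1}+\dots+a_e=0$ with $a_j\in R^G_{jm'}$. Since $v(a_j)\ge jm'\gamma$, we get $v(s')\ge m'\gamma$. Passing to the limit gives $q_1\ge\gamma$.
\end{proof}

\subsection{Complements over the K-moduli stack}

\begin{theorem}\label{thm:complement}
The following are equivalent.
\begin{enumerate}
\item The identity component of the stabilizer of every closed point of $\cM^K$ is a torus.
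\item There is an effective relative $\Q$-Cartier divisor $\cD$ on the universal family over $\cM^K$ such that every fiber $(X,\Delta+D)$ is a log canonical Calabi--Yau pair.
\end{enumerate}
If they hold, one can choose $\cD$ so that $\Theta=\Delta+\cD$ is a Calabi--Yau boundary on $\cM$ and
\[
K_{\cX/\cM^K}+\Theta\sim_\Q a\,\pi^*\lambda\quad\text{for some } a>0.
\]
Then $\BB(\Theta)=M^K$, and $\oM_{(1+\epsilon)\cD}$ maps onto $M^K$ for $0<\epsilon\ll1$.
\end{theorem}

\begin{proof}
Assume (2). If (1) fails, then some stabilizer contains a copy of $\mathbb G_a$. It acts nontrivially on the fiber $X$ and preserves $\Delta+D$. The variety $X$ is equivariantly birational to a product $\bP^1\times Z$, with $\mathbb G_a$ translating the coordinate $u$ on $\bP^1$. The $r$-canonical form with divisor $-r(\Delta+D)$ is invariant, because $\mathbb G_a$ has no characters. So it is $(du)^r$ times a form on $Z$. It has a pole of order $2r$ along $u=\infty$, which contradicts log canonicity.

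Assume (1). The $\cO_{M^K}$-algebra $\mathcal R=\bigoplus_m\phi_*\pi_*\cO(mL)$ is finitely generated \cite[Theorem 4.16]{Alp}. Let $x$ be a closed point with fiber $(X,\Delta)$ and stabilizer $G$. By Kawamata--Viehweg vanishing and the exactness of $\phi_*$, the sheaf $\mathcal R_m$ surjects onto $R^G_m=H^0(X,mL)^G$.

Choose $m$ so that the $m$-th Veronese subalgebra of $\mathcal R$ is generated in degree one, and then multiply $m$ by $\dim M^K+1$. By Lemma \ref{lem:convex}(1), at each closed point we have $R_m^G\neq0$, and either $\dim R^G_m>\dim M^K$ or $(X,\Delta)$ is a toric pair. For large and divisible $N>0$, the space
\[
V=H^0(\cX,mL+N\pi^*\lambda)
\]
surjects onto $R^G_m$ at every closed point.

We claim that a general member of $V$ vanishes on no fiber. The set of $(x,s)\in\cM^K\times V$ with $s|_{X_x}=0$ is closed, and so is its image in $M^K\times V$. The fiber of this image over a point of $M^K$ is the kernel of $V\to R^G_m$ at the corresponding closed point. The locus where this kernel has codimension at most $\dim M^K$ is closed. It consists of toric pairs, so it is countable and hence finite. The kernels over this finite set are proper subspaces, and the claim follows by counting dimensions.

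Take $k=(n+1)\dim V$ general members $s_1,\dots,s_k$ of $V$, and put
\[
\cD=\frac1{km}\sum_{i=1}^k\dv s_i.
\]
Then $K_{\cX/\cM^K}+\Delta+\cD\sim_\Q\frac Nm\pi^*\lambda$.

Consider a closed point and a valuation $v$ as in Lemma \ref{lem:convex}(2). Since $R^G_m$ generates its Veronese ring, the minimum of $v$ on $V$ is $m\gamma$. The sections with $v(s)>m\gamma$ form a proper subspace of $V$, which contains fewer than $k/(n+1)$ of the $s_i$. With $\tau=\max_iv(s_i)/m$, Lemma \ref{lem:convex}(2) gives
\[
v(D)\le\frac{n\gamma+\tau}{n+1}\le S(v)\le A(v).
\]
Invariant valuations suffice to test log canonicity, as one sees on an equivariant log resolution. So $(X,\Delta+D)$ is log canonical at every closed point, and klt at every K-stable point. By openness it is log canonical at all points of $\cM^K$. The last assertions follow from Lemmas \ref{lem:tame} and \ref{lem:wall}.
\end{proof}

\begin{remark}\label{rmk:dp}
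Condition (1) holds when the fibers are klt del Pezzo surfaces with $K_X^2<8$. Otherwise $\mathrm{SL}_2$ would act nontrivially on some $X$, and hence on its minimal resolution $\widetilde X$, a rational surface. A nontrivial action on a Hirzebruch surface has no fixed point, since the tangent representation at such a point would have an invariant line. So $\widetilde X$ is $\bP^2$ or a Hirzebruch surface, and $K_X^2\ge K_{\widetilde X}^2\ge8$.
\end{remark}

\subsection{Relation to K-moduli wall crossing}
Let $\cM$ now parametrize klt Calabi--Yau pairs $(X,C)$, with $X$ Fano and $(X,cC)$ K-stable for $0<c<1$. Write $\cM^K_c$, $M^K_c$ and $\lambda_c$ for the objects above with $\Delta=cC$. By \cite{ADL1,Zho}, there are rational numbers $0<c_1<\dots<c_r=1$ such that $\cM^K_c$ is constant on each open interval they cut out of $(0,1)$. The stack of each chamber is open in the stacks of its adjacent walls $c_i<1$. Fix $c_0\in(0,c_1)$.

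\begin{theorem}\label{thm:path}
Suppose that every $\cM_c^K$ satisfies condition (1) of Theorem \ref{thm:complement}. There are Calabi--Yau boundaries $\Theta_0,\dots,\Theta_r$ on $\cM$, with $\Theta_r=C$, such that for $0\le i<r$ we have
\[
\BB(\Theta_i)=M^K_{c_i},\qquad \BB\big((1-t)\Theta_i+t\Theta_{i+1}\big)=M^K_c
\]
whenever $0<t<1$ and $c_i<c<c_{i+1}$. If $c_0C+\cD$ is any of the boundaries in this formula, then $\oM_{(1+\epsilon)\cD}$, formed with $\Delta=c_0C$, maps onto its Baily--Borel model for $0<\epsilon\ll1$.
\end{theorem}

\begin{proof}
For $i<r$, let $\Theta_i$ be the boundary that Theorem \ref{thm:complement} gives for $\cM^K_{c_i}$. Let $c_i<c<c_{i+1}$. Then $\Theta_i$ and $\Theta_{i+1}$ both have log canonical fibers over $\cM^K_c$. For $\Theta_r=C$, this holds because the pairs $(X,c'C)$ of the last chamber are klt for all $c'<1$ close to $1$. By convexity, $(1-t)\Theta_i+t\Theta_{i+1}$ also has log canonical fibers over $\cM^K_c$.

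On $\cM_c^K$, write $K+C\sim_\Q\pi^*h$, where $K$ is the relative canonical divisor. For every $c'$ we have
\[
\lambda_{c'}=-\pi_*(-K-c'C)^{n+1}=(1-c')^n\big((1-c')\lambda_0+c'(n+1)(-K_X)^n\,h\big).
\]
So $\lambda_{c'}/(1-c')^n$ is affine in $c'$, and its value at $c'=1$ is a positive multiple of $h$. The Hodge line bundle of $(1-t)\Theta_i+t\Theta_{i+1}$ is a positive combination of the values of this function at $c_i$ and $c_{i+1}$. It is therefore a positive multiple of $\lambda_{c'}$ for some $c'\in(c_i,c_{i+1})$, and it descends to an ample class on $M_c^K$. Now apply Lemmas \ref{lem:tame} and \ref{lem:wall}.
\end{proof}

At the endpoint $\Theta_r=C$, the tame extension $h$ is semiample by \cite{BFMT}. So Lemma \ref{lem:wall} applies there as well.

\section{Moduli of del Pezzo surfaces of degree one}

A smooth del Pezzo surface of degree one is a sextic $y^2=x^3+fx+g$ in $\bP(1,1,2,3)$, where $f$ and $g$ are binary forms of degrees $4$ and $6$. Let $H_d$ be the space of binary forms of degree $d$. The moduli stack $\cM$ is open in $[H_4\oplus H_6/\mathrm{GL}_2]$. Write $\mathscr D=4f^3+27g^2$ for the discriminant, so that $F=\{\mathscr D=0\}$ and $R=\{y=0\}$. For $p\in\bP^1$ put
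\[
m_p=\min\big(\tfrac14\ord_pf,\ \tfrac16\ord_pg\big).
\]
On $\cM$ we have $m_p\le1/6$ and $\ord_p\mathscr D\le2$. The pair $(f,g)$ is GIT semistable if and only if $m_p\le1/2$ for all $p$, and the quotient is $W$ \cite{Mir}.

\subsection{Miranda's GIT quotient and the K-moduli space}

\begin{cor}\label{cor:dp}
The Kirwan desingularization of $W$ is a KSBA compactification of $M$. It is the coarse space of a smooth proper Deligne--Mumford stack, and its stable pairs lie on irreducible Gorenstein surfaces with $-K_X$ ample. The Odaka--Spotti--Sun compactification is the Baily--Borel model of a Calabi--Yau boundary on $\cM$.
\end{cor}

\begin{proof}
A semistable surface with $\mathscr D\ne0$ has only rational double points. If $\mathscr D=0$, then $(f,g)=(-3q^2,2q^3)$ for a quadratic form $q$ with distinct roots, and the surface is $y^2=(x-q)^2(x+2q)$. Its normalization is $\bP^2$, with third coordinate $w=y/(x-q)$, and the conductor is the smooth conic $w^2=3q$.

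So all semistable surfaces are irreducible, Gorenstein and slc, and none has a zero-dimensional stratum. Corollary \ref{cor:kirwan} applies, and Kirwan's procedure preserves smoothness of the stack. The space of \cite{OSS} is the K-moduli space, so the last statement follows from Theorem \ref{thm:complement} and Remark \ref{rmk:dp}.
\end{proof}

\subsection{Relation to Heckman--Looijenga's compactification}
Let $\Gamma$ be the normalization of the closure of the graph of $\mathscr D$ in $((H_4\oplus H_6)\setminus0)\times\bP(H_{12})$. Its points give triples $(f,g,\delta)$, and we put $k_p=\ord_p\delta$. Consider the linearization
\[
\Lambda_t=\cO(1-t)\boxtimes\cO\big(\tfrac{1+t}{12}\big),
\]
where $f$ and $g$ have weights $4$ and $6$. For $0<t<1$, the Hilbert--Mumford criterion says that a point is semistable if and only if
\begin{equation}\label{eq:ss}
(1-t)\,m_p+\tfrac{1+t}{12}\,k_p\le1\qquad\text{for all }p\in\bP^1.
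\end{equation}
Let $\cQ_t\subset[\Gamma/\mathrm{GL}_2]$ be the semistable locus and $Q_t$ its GIT quotient. The discriminant maps $M$ birationally onto its image in the GIT quotient of twelve points on $\bP^1$, and $\mathscr M^*$ is the normalization of the closure of this image \cite{HL}.

\begin{theorem}\label{thm:dp}
For $0<t\le1$, the divisor $\Theta_t=\frac t3R+\frac{1-t}{12}F$ is a Calabi--Yau boundary, and $\oM_{(1+\epsilon)\Theta_t}$ maps onto $\BB(\Theta_t)$ for $0<\epsilon\ll1$. Moreover:
\begin{enumerate}
\item $\BB(\Theta_t)=Q_t$ for $t<1$;
\item $\BB(\Theta_1)=\mathscr M^*$;
\item for $t<1/3$ there is a birational morphism $Q_t\to W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be an affine coordinate on $\bP^1$. The multivalued form
\[
\omega=y^{-t/3}\,\mathscr D^{-(1-t)/12}\,\frac{du\wedge dx}{y}
\]
has divisor $-\Theta_t$. Put $\rho=|f|^{1/4}+|g|^{1/6}$. For complex numbers $f,g$ with $\mathscr D\ne0$ and fixed $0<a<1$, we claim that
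\[
\int_\C|x^3+fx+g|^{-1-a}\,|dx|^2\asymp|\mathscr D|^{-a}\rho^{6a-2}.
\]
Both sides have weighted degree $-2-6a$, so we may take $\rho=1$. Then the three roots stay bounded and cannot all come together. If two of them are at a small distance $d\asymp|\mathscr D|^{1/2}$, rescaling shows that the integral is comparable to $d^{-2a}$. This proves the claim. With $a=t/3$ it gives
\begin{equation}\label{eq:norm}
\int_X|\omega|^2\asymp\int_\C\rho^{-2(1-t)}\,|\mathscr D|^{-(1+t)/6}\,|du|^2.
\end{equation}
This is finite on $\cM$, because \eqref{eq:ss} is strict there. So $(X,\Theta_t)$ is klt.

The form $\omega$ identifies $\lambda_{\Theta_t}$ with $\cO(2)=\Lambda_t|_\cM$. We show that $\Lambda_t$ is tame wherever \eqref{eq:ss} holds. Take an arc $(f_z,g_z,\delta_z)$ whose limit satisfies \eqref{eq:ss}, with $\mathscr D_z=z^e\delta_z$ and $\delta_0\ne0$. A generator of $\Lambda_t$ corresponds to $z^{e(1+t)/12}\omega$. By \eqref{eq:norm}, the square of its norm is comparable to
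\[
J(z)=\int_\C\rho_z^{-2(1-t)}\,|\delta_z|^{-(1+t)/6}\,|du|^2.
\]
Integrating over the unit disc bounds $J(z)$ below by a positive constant.

For an upper bound, put $P_z=f_z^3+\mu g_z^2$ with $\mu\in\C$ general. Then $|P_z|$ is at most a constant times $\rho_z^{12}$. So $J(z)$ is at most a constant times the corresponding integral for the Calabi--Yau pair
\[
\big(\bP^1,\ \tfrac{1-t}{12}\dv P_z+\tfrac{1+t}{12}\dv\delta_z\big).
\]
At both the special and the generic point of the arc, $P_z$ has order $12m_p$ wherever $m_p$ or $k_p$ is positive, and its other zeros are simple. By \eqref{eq:ss}, these pairs form a locally stable family with klt general fiber. The estimate in the proof of Lemma \ref{lem:tame} bounds $J(z)$ by a power of $|\log|z||$. This proves tameness.

For $t<1$, Lemma \ref{lem:tame} now gives (1). For $t=1$, work on $\cQ_{t'}$ with $5/7<t'<1$. There $k_p\le6$, so \eqref{eq:ss} holds with $t=1$, and $\Lambda_1$ is the pullback of an ample class on the GIT quotient of twelve points. Its ample model is $\mathscr M^*$, which gives (2). In both cases Lemma \ref{lem:wall} gives the morphism from the KSBA compactification.

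For (3), we show that a point with some $m_p>1/2$ violates \eqref{eq:ss} when $t<1/3$. If $\mathscr D\ne0$, then $\delta=\mathscr D$ and $k_p\ge12m_p$. So the left side of \eqref{eq:ss} is at least $2m_p>1$.

If $\mathscr D=0$, we may assume that $p=0$ and $(f,g)=(-3u^4,2u^6)$, so that $m_p=1$. The identity
\[
f\mathscr D'-3f'\mathscr D=27g\,(2fg'-3f'g)
\]
shows, on passing to the limit, that $g$ divides $f\delta'-3f'\delta=-3u^3(u\delta'-12\delta)$. Hence $k_p\ge3$. The left side of \eqref{eq:ss} is then at least $1-t+(1+t)/4$, which exceeds $1$ for $t<1/3$. So $\cQ_t$ maps to Miranda's semistable locus, and (3) follows.
\end{proof}

\begin{remark}
Inequality \eqref{eq:ss} is the K-semistability condition for the quasimaps of Hattori and Maeda \cite{HM} with parameter $(1-t)/2$. Their results therefore describe how $\BB(\Theta_t)$ changes as $t$ decreases from $1$. The first model is Looijenga's semitoroidal compactification. There are flips at $t=5/7$ and $t=1/2$, and a divisorial contraction at $t=1/3$. The morphism to $W$ contracts one more divisor.
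\end{remark}

\begin{thebibliography}{BFMT}

\bibitem[AB]{AB} K. Ascher and D. Bejleri, \emph{Stable pair compactifications of the moduli space of degree one del Pezzo surfaces via elliptic fibrations}, arXiv:1802.00805.

\bibitem[ABB+]{ABB} K. Ascher, D. Bejleri, H. Blum, K. DeVleming, G. Inchiostro, Y. Liu and X. Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

\bibitem[ABIP]{ABIP} K. Ascher, D. Bejleri, G. Inchiostro and Z. Patakfalvi, \emph{Wall crossing for moduli of stable log pairs}, Ann. of Math. 198 (2023).

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987).

\bibitem[ADL1]{ADL1} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, arXiv:1909.04576.

\bibitem[ADL2]{ADL2} K. Ascher, K. DeVleming and Y. Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. 232 (2023).

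\bibitem[AE]{AE} V. Alexeev and P. Engel, \emph{Compact moduli of K3 surfaces}, Ann. of Math. 198 (2023).

\bibitem[Alp]{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[BFMT]{BFMT} B. Bakker, S. Filipazzi, M. Mauri and J. Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem[BL]{BL} H. Blum and Y. Liu, \emph{Good moduli spaces for boundary polarized Calabi--Yau surface pairs}, arXiv:2407.00850.

\bibitem[BlJ]{BlJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BoJ]{BoJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem[ER]{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. 170 (2021).

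\bibitem[GKS]{GKS} P. Gallardo, M. Kerr and L. Schaffler, \emph{Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces}, Adv. Math. 381 (2021).

\bibitem[Hac]{Hac} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004).

\bibitem[HL]{HL} G. Heckman and E. Looijenga, \emph{The moduli space of rational elliptic surfaces}, Adv. Stud. Pure Math. 36 (2002).

\bibitem[HM]{HM} M. Hattori and Y. Maeda, \emph{K-moduli wall crossing and automorphic forms for the moduli space of rational elliptic surfaces}, arXiv:2610.10777.

\bibitem[Kee]{Kee} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

\bibitem[Kir]{Kir} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985).

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

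\bibitem[KP]{KP} S. Kov\'acs and Z. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. 30 (2017).

\bibitem[KX]{KX} J. Koll\'ar and C. Xu, \emph{Moduli of polarized Calabi--Yau pairs}, Acta Math. Sin. (Engl. Ser.) 36 (2020).

\bibitem[Laz]{Laz} R. Laza, \emph{The KSBA compactification for the moduli space of degree two K3 pairs}, arXiv:1205.3144.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LO]{LO} R. Laza and K. O'Grady, \emph{Birational geometry of the moduli space of quartic K3 surfaces}, Compos. Math. 155 (2019).

\bibitem[LW]{LW} Y. Liu and Y. Wu, \emph{K-semistability of log Fano cone singularities}, arXiv:2408.05189.

\bibitem[Mir]{Mir} R. Miranda, \emph{The moduli of Weierstrass fibrations over $\bP^1$}, Math. Ann. 255 (1981).

\bibitem[OSS]{OSS} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).

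\bibitem[Xu]{Xu} C. Xu, \emph{K-stability of Fano varieties}, Cambridge Univ. Press, 2025.

\bibitem[Zho]{Zho} C. Zhou, \emph{On wall-crossing for K-stability}, Adv. Math. 413 (2023).

\end{thebibliography}
\end{document}
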